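# BBM–Boussinesq systems: lifespan ε⁻² for Sobolev data and almost ε⁻² for bores

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $b,d\ge0$ with $b+d>0$. We study $U=(\eta,u)$ solving
$$
(1-\varepsilon b\partial_x^2)\eta_t+u_x+\varepsilon(\eta u)_x=0,\qquad
(1-\varepsilon d\partial_x^2)u_t+\eta_x+\varepsilon uu_x=0,\qquad x\in\mathbb R. \tag{1}
$$
Put
$$
\|U\|_{X^k}^2=\|U\|_{H^k}^2+\varepsilon b\|\eta_x\|_{H^k}^2+\varepsilon d\|u_x\|_{H^k}^2,\qquad
\|U\|_{E^k}=\|U\|_{\infty}+\|U_x\|_{X^{k-1}},
$$
$$
[U]=\inf\{\|U^{(1)}_x\|_{L^1}+\|U^{(2)}\|_{L^2}:\ U=U^{(1)}+U^{(2)}\}.
$$
The seminorm $[U]$ is finite for every smooth bounded monotone profile, such as $\tanh x$, plus any $L^2$ perturbation.

We use Burtea's local theory [1, Theorem 2.1 and §3.1]. For $k\ge2$, data $U_0\in E^k$ generate a unique maximal solution in $C([0,T_\varepsilon);E^k)$. It stays in $X^k$ if it starts there, and it continues as long as its $W^{1,\infty}$ norm is bounded.

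### Previous results

Burtea [1] proved $T_\varepsilon\gtrsim\varepsilon^{-1}$ for data in $E^s$, $s>3/2$. For Sobolev data the same time scale was obtained in [2–5]. When $b=0$, Sobolev solutions are global [6]. For $b,d>0$, computations suggest that large solutions blow up [7].

Recent work on related one-dimensional models does not gain a power of $\varepsilon$ either. The improved lifespans for Whitham–Boussinesq systems of Pilod–Selberg–Taki–Tesfahun [8] and Kamet–Tesfahun [9] reduce to $\varepsilon^{-1}$ in the long-wave regime. Hong–Jang [10] extend the KdV approximation of the good Boussinesq equation by a logarithm.

To my knowledge, no lifespan $\varepsilon^{-p}$ with $p>1$ was known for (1) with $b>0$, even for Schwartz data.

### New result

**Theorem.** Let $M>0$ and $0<\delta<1$. Let $k$ be even, with $k\ge150/\delta$ in (a) and (b), and $k\ge6$ in (c). The following hold for all $\varepsilon\le\varepsilon_0(b,d,k,\delta,M)$.

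**(a) Bores.** If $\|U_0\|_{E^k}+[U_0]\le M$, then $T_\varepsilon>\varepsilon^{-2+\delta}$.

**(b) All data in $E^k$.** If $\|U_0\|_{E^k}\le M$, then $T_\varepsilon>\varepsilon^{-4/3+\delta}$.

In both cases $\|U(t)\|_{W^{1,\infty}}\le\varepsilon^{-\delta}$ up to the stated time.

**(c) Sobolev data.** If $\|U_0\|_{X^k}\le M$, then $T_\varepsilon>c\varepsilon^{-2}$, and $\|U(t)\|_{X^k}\le C$ for $t\le c\varepsilon^{-2}$. Here $c,C>0$ depend only on $b,d,k,M$.

The derivation of (1) neglects $O(\varepsilon^2)$ terms, so $\varepsilon^{-2}$ is the longest time on which the model can be relevant. The condition $b+d>0$ is necessary, since shallow-water simple waves break at times of order $\varepsilon^{-1}$. We need more derivatives than [1], we do not treat its two-dimensional theorem, and we do not claim that the exponents are optimal.

### Method

Low frequencies are controlled by a high KdV integral, corrected by normal forms in the tradition of Shatah. A bore gives this integral a size that is a negative power of $\varepsilon$. We prove a coercivity estimate that loses only an $O(1/k)$ power of that size.

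High frequencies travel more slowly than the long waves. We exploit this with a solution-dependent weight, in the spirit of Kato smoothing, Alinhac's ghost weight and Glimm's interaction functional.

## 2. Setting

Let $\mu=\sqrt\varepsilon$ and replace $U$ by $\mu^2U(\mu t,\mu x)$. This solves (1) with $\varepsilon=1$, and a time $T$ now corresponds to the original time $\mu T$. Write $\partial=\partial_x$, $D=-i\partial$, and
$$
A=(1+bD^2)^{-1/2},\quad B=(1+dD^2)^{-1/2},\quad \Lambda=AB\partial=i\omega(D),\quad \beta=\tfrac{b+d}2 .
$$
Then $\omega(\xi)=\xi-\beta\xi^3+O(\xi^5)$, and
$$
|\omega'(\xi)|=|1-bd\xi^4|\,A(\xi)^3B(\xi)^3\le A(\xi)B(\xi). \tag{2}
$$
For $\sigma=\pm$ let $v_\sigma=\frac12(A^{-1}\eta+\sigma B^{-1}u)$, and let $v=(v_+,v_-)$. The system becomes
$$
\partial_tv_\sigma+\sigma\Lambda v_\sigma+\partial\big(\tfrac12A(\eta u)+\tfrac\sigma4B(u^2)\big)=0. \tag{3}
$$
Give $v$ *rank* 2 and $\partial$ rank 1, with ranks adding in products. Expanding the multipliers gives
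$$
\sigma\partial_tv_\sigma+\partial v_\sigma+\partial\big(\beta\partial^2v_\sigma+\tfrac34v_\sigma^2\big)
=\partial\big(\tfrac12v_+v_-+\tfrac14v_{-\sigma}^2\big)+(\text{terms of rank }7). \tag{4}
$$
Fix an even smooth $\phi$ with values in $[0,1]$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$.

**Multipliers.** Let $\mathcal M$ be the class of Fourier transforms of finite measures with all absolute moments finite. It contains the constants and the classical symbols of order $-1$. The letter $\mathcal K$ denotes convolution with a positive measure of this kind, which may change from line to line.

Call $g>0$ *temperate* if $g(x+y)\lesssim\langle y\rangle^Cg(x)$. Then $\mathcal Kg\lesssim g$, and $\mathcal K$ is bounded on $L^2(g\,dx)$.

If $a'\in\mathcal M$ is the transform of the measure $\pi$, then
$$
[a(D),f]h(x)=\frac1i\int\!\!\int_0^1f'(x-sy)\,h(x-y)\,ds\,d\pi(y). \tag{5}
$$
Hence $|[a(D),f]h|\lesssim g\,\mathcal K|h|$ whenever $|f'|\le g$ and $g$ is temperate. The same bound holds for $[a(D),f]\partial h=[a(D)\partial,f]h-a(D)(f'h)$ if $a$ and $(\xi a)'$ lie in $\mathcal M$.

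**Interpolation.** Let
$$N(f)=\|\partial^kf\|_2^2+\|f\|_{k+2}^{k+2},\qquad p_j=\frac{2k+4}{j+2}.$$
The Gagliardo–Nirenberg inequality gives
$$
\|\partial^jf\|_{p_j}\lesssim\|\partial^kf\|_2^{j/k}\|f\|_{k+2}^{1-j/k}. \tag{6}
$$
By Sobolev embedding and scaling, $N(f)\lesssim\lambda^{2k+3}$ therefore implies
$$
\|\partial^jf\|_p\lesssim\lambda^{j+2-1/p}\qquad(j<k,\ p_j\le p\le\infty;\ \text{ or } j=k,\ p=2). \tag{7}
$$

**Standing hypothesis.** Until §7, $v$ is an $H^\infty$ solution on $[0,T']$, $\lambda$ is small, and
$$
T'\le T\le\lambda^{-5},\qquad N(v(t))\le\lambda^{2k+3}\quad\text{on }[0,T']. \tag{H}
$$

Multiply the two equations by $\log(1+\eta)$ and $u$ respectively, as in [6]. This gives
$$
\frac d{dt}\int\Big((1+\eta)\log(1+\eta)-\eta+\frac{b\eta_x^2}{2(1+\eta)}+\frac{u^2+du_x^2}2\Big)=-\frac b2\int\frac{\eta_t\eta_x^2}{(1+\eta)^2}.
$$
The integral on the left is comparable to $\|v\|_2^2$. Moreover $|\eta_t|\lesssim\lambda^3$ and $\|\eta_x\|_2^2\lesssim\lambda^2(\|v\|_2^2+\lambda^3)$. By Gronwall's lemma,
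$$
\|v(t)\|_2^2\lesssim\|v(0)\|_2^2+\lambda^3. \tag{8}
$$

## 3. Coercivity of the even KdV integrals

The equation $f_t+\beta f_{xxx}+\frac32ff_x=0$ conserves a functional
$$\mathcal E(f)=\int\big((\partial^kf)^2+\mathcal P(f)\big)\,dx.$$
Here $\mathcal P$ is a differential polynomial of rank $2k+4$. Its monomials have degree at least 3 and involve derivatives of order less than $k$. By (6) and Young's inequality,
$$
|\mathcal E(f)|\lesssim N(f),\qquad \|\partial^kf\|_2^2\le2\mathcal E(f)+C\|f\|_{k+2}^{k+2}. \tag{9}
$$

We use two published trace formulas. For real $f\in C_c^\infty$ put $V=-f/(4\beta)$. Let $-\tau_j^2$ be the eigenvalues of $-\partial^2+V$, let $e_0\le0$ be the bottom of its spectrum, and let $\mathcal R$ be its reflection coefficient.

* Zakharov–Faddeev [11]: there are constants $c_1,c_2>0$, depending only on $k$ and $\beta$, such that
$$\mathcal E(f)=(-1)^kc_1\sum_j\tau_j^{2k+3}+c_2\int_0^\infty\xi^{2k+2}\log\frac1{1-|\mathcal R(\xi)|^2}\,d\xi.$$
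* Gesztesy–Holden–Simon [12]: $V(x)=e_0+\int_{e_0}^\infty(1-2\Xi(x,e))\,de$. Here $\pi\Xi\in[0,\pi]$ is the argument of the diagonal Green function, and $|1-2\Xi(x,\xi^2)|\le|\mathcal R(\xi)|$ for $\xi>0$.

Since $k$ is even, $\mathcal E\ge0$. Use $|\mathcal R|^2\le-\log(1-|\mathcal R|^2)$ and Cauchy–Schwarz on $\xi>s$. For every $s>0$ we get
$$
\|V\|_\infty\le2|e_0|+2\int_0^\infty\xi|\mathcal R|\,d\xi\lesssim\mathcal E^{2/(2k+3)}+s^2+\mathcal E^{1/2}s^{1/2-k}.
$$
Optimizing in $s$ yields
$$
\|f\|_\infty^{k+3/2}\lesssim\mathcal E(f). \tag{10}
$$

The next lemma localizes (10) by a nonlinear analogue of the IMS formula.

**Lemma 1.** Suppose $N(f)\lesssim\lambda^{2k+3}$ and $\|f\|_2^2\lesssim\ell\lambda^3$, where $\ell\ge1$. Then for $0<\vartheta\le1$,
$$N(f)\lesssim\vartheta^{-1}\ell^{1/k}\mathcal E(f)+\vartheta\lambda^{2k+3}.$$

*Proof.* By scaling and density, assume $\lambda=1$ and $f\in C_c^\infty$. For $0<s\le1$ and $z\in\mathbb R$ put $w(x)=\operatorname{sech}(sx-z)$. Define $f_z$ by $f_z(y)=w(x)^2f(x)$, where $dy=dx/w$. Then
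$$\partial_y^jf_z=\sum_{i\le j}s^ic_{ij}(sx-z)\,\partial^{j-i}f.$$
Here $c_{0j}=\operatorname{sech}^{j+2}$, $c_{1j}$ is a multiple of $\operatorname{sech}^{j+1}\operatorname{sech}'$, and $|c_{ij}|\lesssim\operatorname{sech}^{j+2}$.

Insert this in $\mathcal E(f_z)$ and integrate in $z$. The term linear in $s$ vanishes because $\int\operatorname{sech}^{2k+2}\operatorname{sech}'=0$. Thus
$$
\int\mathcal E(f_z)\,dz=c\,\mathcal E(f)+\sum_{i=2}^{2k}s^i\int\mathcal P_i(f)\,dx. \tag{11}
$$
Each $\mathcal P_i$ is a fixed differential polynomial of rank $2k+4-i$. Its monomials have degree at least 2 and involve derivatives of order at most $k$.

We have $\|\partial^jf\|_{p_j}\lesssim1$ and $\|\partial^jf\|_2\lesssim\ell^{(k-j)/(2k)}$. Interpolation gives
$$\|\partial^jf\|_p\lesssim\ell^{\frac{k+2}k(\frac1p-\frac1{p_j})}\qquad(2\le p\le p_j).$$
In a monomial of $\mathcal P_i$, the numbers $1/p_j$ add up to $1-i/(2k+4)$. There are at least two factors, so we can choose Hölder exponents in the ranges $[2,p_j]$. This gives $\int|\mathcal P_i(f)|\lesssim\ell^{i/(2k)}$.

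On the other hand, (10) and $\|f\|_\infty\lesssim1$ give
$$\int\mathcal E(f_z)\,dz\gtrsim\int|f(z/s)|^{k+3/2}dz\gtrsim s\|f\|_{k+2}^{k+2}.$$
Take $s=\vartheta\ell^{-1/k}$. Then (11) yields $\|f\|_{k+2}^{k+2}\lesssim s^{-1}\mathcal E(f)+s\ell^{1/k}$. Conclude by (9). ∎

## 4. Low frequencies

Let $\Pi=\phi(D/\xi_0)$, where $\xi_0=\xi_0(b,d)>0$ is small.

**Proposition 2.** There is a functional $\mathcal C$ such that, under (H),
$$
|\mathcal C(v)|\lesssim\lambda^{2k+5},\qquad
\Big|\frac d{dt}\big(\mathcal E(\Pi v_+)+\mathcal E(\Pi v_-)+\mathcal C(v)\big)\Big|\lesssim\lambda^{2k+8}.
$$

*Proof.* A *form* of degree $n$ is a finite sum of expressions
$$I=\int_{\xi_1+\dots+\xi_n=0}m(\xi)\prod_l\hat v_{\sigma_l}(\xi_l),\qquad m\in C_c^\infty.$$
We may symmetrize $m$ in variables carrying the same sign. If $m=O(|\xi|^r)$, we say that $I$ has order $r$ and rank $r+2n$. In that case $m$ is a sum of monomials of degree $r$ times $C_c^\infty$ functions.

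Call a monomial *good* if all its exponents are at most $k$. A $C_c^\infty$ symbol has an integrable kernel, so it only averages translates of the factors. If all the monomials are good, $r\le2k+1$ and $r+2n\ge2k+4$, then Hölder's inequality and (7) give
$$
|I|\lesssim\lambda^{r+2n-1}. \tag{12}
$$
An exponent larger than $k$ can be lowered by substituting $\xi_l=-\sum_{i\ne l}\xi_i$ in one factor. If $r\le2k$, repeating this makes every monomial good. If $r=2k+1$, it leaves only good monomials and monomials $\xi_i^{k+1}\xi_l^k$.

*Step 0: time derivatives.* Suppose that $n\ge3$, or that $I=\|\partial^k\Pi v_\sigma\|_2^2$. We claim that
$$
\frac{dI}{dt}=\mathcal LI+\mathcal DI+O(\lambda^{2k+8}).
$$
Here $\mathcal L$ multiplies the symbol by $-i\Omega$, with $\Omega=\sum\sigma_l\omega(\xi_l)$, and $\mathcal DI$ is a form of degree $n+1$ and order $r+1$.

Let $m$ be supported where all $|\xi_l|\le r_0$. The quadratic term in (3) replaces one frequency by a sum $\xi'+\xi''$. Define $\mathcal DI$ by inserting the cutoff $\phi(\xi'/(2r_0))$.

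In the remaining part, $|\xi'|$ and $|\xi''|$ are at least $r_0$. The product of these two factors therefore has $L^1$ norm $\lesssim\|\partial^kv\|_2^2$. Move the derivative in (3) onto the other factors. If $n\ge3$, they are then $O(\lambda^{2n-1})=O(\lambda^5)$ in $L^\infty$. If $n=2$, the other factor is $\partial^{2k+1}\Pi^2v_\sigma=O(\lambda^5)$. This proves the claim.

Both $\mathcal L$ and $\mathcal D$ turn even symbols into odd ones.

*Step 1: the leading cancellation.* Let $\mathcal E'$ be the variational derivative. Translation invariance gives $\int f\,\partial\mathcal E'(f)=0$ for all $f$. Hence $f\,\partial\mathcal E'(f)=\partial Y(f)$ for a differential polynomial $Y$ of rank $2k+4$.

The mixed terms in (4) contribute to $\frac d{dt}\mathcal E(v_\sigma)$ the quantity
$$-\sigma\int\Big(\tfrac12v_{-\sigma}\,\partial Y(v_\sigma)+\tfrac14v_{-\sigma}^2\,\partial\mathcal E'(v_\sigma)\Big).$$
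These contributions are cancelled by the derivative, along $\partial_tv_\sigma=-\sigma\partial v_\sigma$, of
$$\mathcal C_1(v)=-\sum_\sigma\int\Big(\tfrac14v_{-\sigma}Y(v_\sigma)+\tfrac18v_{-\sigma}^2\mathcal E'(v_\sigma)\Big).$$
This functional has rank $2k+6$ and degree at least 3.

Apply $\mathcal L+\mathcal D$ to $\sum_\sigma\mathcal E(\Pi v_\sigma)+\mathcal C_1(\Pi v)$, whose symbols are even. The quadratic part of the result vanishes because $\omega$ is odd. All other symbols are odd, so their Taylor terms have odd rank. The cutoffs equal 1 near the origin and do not affect these terms.

The terms of rank $2k+5$ vanish by translation invariance. Those of rank $2k+7$ vanish by KdV conservation and the choice of $\mathcal C_1$. What remains is a finite sum $\sum_{n\ge3}I_n$ of forms of degree $n$ and rank $2k+9$, with odd symbols. For $n\ge5$, (12) gives $I_n=O(\lambda^{2k+8})$.

*Step 2: the cubic term.* An odd cubic symbol that is symmetric in $\xi_1,\xi_2$ vanishes on $\xi_3=0$.

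If all three signs agree, the symmetrized symbol of $I_3$ and $\Omega$ are thus both smoothly divisible by $\xi_1\xi_2\xi_3$. The quotient for $\Omega$ equals $\mp3\beta\ne0$ at the origin.

If $\sigma_1=\sigma_2=-\sigma_3$, both are divisible by $\xi_3$. The quotient for $\Omega$ equals $\mp2$ at the origin.

The symbol of $I_3$ is supported where all $|\xi_l|\le10\xi_0$. For small $\xi_0$ we can therefore solve $\mathcal L\mathcal C_2=-I_3$ with an even cubic form $\mathcal C_2$ of order $2k$.

*Step 3: the quartic term.* The form $I_4+\mathcal D\mathcal C_2$ is odd and has order $2k+1$. Up to good terms and relabelling, it is a sum of forms with symbols $\xi_1^k\xi_2^kq(\xi)$, where $q\in C_c^\infty$ is odd. Such a symbol is itself good if $q$ vanishes on the line $\xi_3=\xi_4=0$.

If $\sigma_1=\sigma_2$, this vanishing holds after symmetrization.

If $\sigma_1\neq\sigma_2$, then $\Omega=2\sigma_1\omega(\xi_1)$ on that line. Since $q(0)=0$ and $\omega(\xi)/\xi>0$, there is $\tilde q\in C_c^\infty$ with $q=i\Omega\tilde q$ on the line.

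Let $\mathcal C_3$ be the sum of the forms with symbols $\xi_1^k\xi_2^k\tilde q$. Then $I_4+\mathcal D\mathcal C_2+\mathcal L\mathcal C_3$ is good, hence $O(\lambda^{2k+8})$. The quintic form $\mathcal D\mathcal C_3$ has order at least $2k$, so it is $O(\lambda^{2k+9})$.

Take $\mathcal C=\operatorname{Re}(\mathcal C_1(\Pi v)+\mathcal C_2+\mathcal C_3)$. The bound on its size follows from (12). ∎

## 5. High frequencies

For $0<\kappa\le1$ let $K_\kappa(x)=\kappa/(\pi(1+\kappa^2x^2))$. This kernel has integral 1 and satisfies
$$|K_\kappa'|\le\kappa K_\kappa,\quad|K_\kappa''|\le2\kappa^2K_\kappa,\quad K_\kappa*K_\kappa\le2K_\kappa,\quad K_\kappa(x+y)\le2\langle\kappa y\rangle^2K_\kappa(x).$$

Call
$$G=K_\kappa*(\rho_++\rho_-)+1/T$$
*admissible* if $\rho_\pm\ge0$ and, on $[0,T']$,
$$
(\partial_t+\sigma\partial)\rho_\sigma=\partial j_\sigma+e_\sigma,\qquad
\|\rho_\sigma\|_{L^\infty_tL^1_x}+\|e_\sigma\|_{L^1_{t,x}}\lesssim1,\qquad
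\sum_\sigma|K_\kappa*j_\sigma|\le\kappa G,
$$
with $j_\sigma(t)\in L^1$. Put
$$\chi_n(\xi)=1-\phi(8^n\xi/\xi_0),\qquad Z_n=\chi_n(D)\partial^k(A^{-1}\eta,B^{-1}u).$$

**Proposition 3.** Fix $n\ge0$ and assume (H). Let $G$ be admissible, and let $g$ be temperate uniformly in time, with
$$|\partial v|+\lambda^5\le g\le\gamma G.$$
If $\kappa,\gamma,\lambda$ are small enough, depending on $n$ and the implicit constants, then
$$
\sup_t\|Z_n\|_2^2+\iint G|Z_n|^2\lesssim N(v(0))+\iint\frac{g^2}G|Z_{n+1}|^2. \tag{13}
$$

*Proof.* Write $Z_n=(P,Q)$. We first show that
$$
P_t+(1+\eta)\Lambda Q+uA^2\partial P=F_1,\qquad Q_t+\Lambda P+uB^2\partial Q=F_2,\qquad|F_i|\lesssim g\,\mathcal K|Z_{n+1}|. \tag{14}
$$
Split $U=U^\flat+U^\sharp$, with $U^\sharp=\chi_{n+1}(D)U$. The multiplier $\chi_n(D)$ annihilates products of two flat factors. Moreover,
$$|\partial^jU^\flat|\lesssim g\ \ (j\ge1),\qquad|\partial^jU^\sharp|\lesssim\mathcal K|Z_{n+1}|\ \ (j\le k),\qquad|\partial^jU^\sharp|\lesssim\lambda^{k+3/2}\le g\ \ (j<k).$$
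Leibniz' rule gives
$$\chi_nA\partial^{k+1}(\eta u)=\chi_nA\big(\eta\,\partial^{k+1}u^\sharp+u\,\partial^{k+1}\eta^\sharp\big)+O(g\,\mathcal K|Z_{n+1}|).$$
By (5), commuting $\chi_nA$ past $\eta$ and $u$ produces an error of the same size. The term $u^2/2$ is treated identically. This proves (14).

Now define
$$\Phi=C+\sum_\sigma\sigma\int_{-\infty}^xK_\kappa*\rho_\sigma-\frac tT-\sum_\sigma\int_0^t\|e_\sigma\|_1.$$
For a suitable constant $C$, admissibility gives
$$1\le\Phi\lesssim1,\qquad\Phi_t\le-(1-\kappa)G,\qquad|\Phi_x|\le G,\qquad|\Phi_{xx}|,\,|G_x|\le\kappa G.$$
Let $H=\frac12\int\Phi\,(P^2+(1+\eta)Q^2)$. The operators $\Lambda$, $A^2\partial$ and $B^2\partial$ are skew-adjoint, so
$$
\begin{aligned}
H'={}&\tfrac12\int\Phi_t(P^2+(1+\eta)Q^2)+\int P[\Lambda,\Phi]Q+\int\Phi\,(PF_1+(1+\eta)QF_2)\\
&+\int P[\Lambda,\Phi\eta]Q+\tfrac12\int\Big(\Phi\eta_tQ^2+P[A^2\partial,\Phi u]P+Q[B^2\partial,\Phi(1+\eta)u]Q\Big).
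\end{aligned}
$$
Put $W=\int G|Z_n|^2$. The first term is at most $-\frac12(1-\kappa-C\lambda^2)W$. By (5) and $|\eta_t|\lesssim g$, the second line is $O((\gamma+\lambda^2)W)$.

For the main commutator, (5) gives
$$[\Lambda,\Phi]Q=\Phi_x\,a(D)Q+O(\kappa G\,\mathcal K|Q|),\qquad a=\omega'\chi_{n+1}.$$
By (2), $\sup|a|=1-2c_n$ for some $c_n>0$. Commuting $a(D)$ with $G^{1/2}$, again by (5), we obtain
$$\Big|\int P[\Lambda,\Phi]Q\Big|\le\big(\tfrac12-c_n+C\kappa\big)W.$$

Finally, $g^2/G$ is temperate. So the terms containing $F_i$ are at most $\frac{c_n}4W+C\int g^2G^{-1}|Z_{n+1}|^2$. For small parameters we conclude that
$$H'+\tfrac{c_n}2W\lesssim\int g^2G^{-1}|Z_{n+1}|^2.$$
Integrating in time proves (13). ∎

## 6. Construction of the weights

Set
$$r_\sigma=v_\sigma-\tfrac14v_+v_--\tfrac18v_{-\sigma}^2,\qquad a_\sigma=1-\tfrac12v_{-\sigma},\qquad J_\sigma=1+\tfrac14v_{-\sigma}.$$
The map $v\mapsto r=(r_+,r_-)$ is a pointwise diffeomorphism near 0. Up to terms of rank 5, we have $(\sigma\partial_t+\partial)v_\sigma=0$ and $(\sigma\partial_t+\partial)v_{-\sigma}=2\partial v_{-\sigma}$. Hence (4) gives
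$$
\sigma\partial_tr_\sigma+a_\sigma\partial r_\sigma+\beta\partial^3r_\sigma+\tfrac32r_\sigma\partial r_\sigma=f_\sigma,\qquad
\sigma\partial_tJ_\sigma+\partial(a_\sigma J_\sigma)=O(\lambda^5). \tag{15}
$$
Here $f_\sigma$ is a finite sum of terms built from $v$ by products, derivatives and multipliers in $\mathcal M$. Each term has rank at least 7 and contains between one and five derivatives. Keeping one differentiated factor and applying (7) to the others, we get
$$
|f_\sigma|\lesssim\sum_{j=1}^5\lambda^{5-j}\mathcal K|\partial^jr|. \tag{16}
$$
When the index $\sigma$ is omitted below, the computation is for $\sigma=+$. The other case follows from the symmetry $(x,u)\mapsto(-x,-u)$.

### 6.1. Sobolev data

**Lemma 4.** Assume (H) and $\|v(0)\|_2^2\le\lambda^3$, and let $\lambda^5T$ be small enough. Then
$$\sup_t\|Z_0\|_2^2\lesssim N(v(0))+T\lambda^{2k+8}.$$

*Proof.* By (8) and interpolation, $\|\partial^jv\|_2\lesssim\lambda^{j+3/2}$ for $j\le k$. Since $k\ge6$, this gives $\lambda\|f\|_2+\|f_x\|_2\lesssim\lambda^{15/2}$. For a large constant $C_1$,
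$$\varrho:=\beta J^{-1}r_x^2-\tfrac12Jr^3+C_1\lambda^2Jr^2\simeq r_x^2+\lambda^2r^2,\qquad\|\varrho\|_1\lesssim\lambda^5.$$
With $w=\beta r_{xx}+\frac34r^2$, (15) gives
$$\varrho_t+(a\varrho)_x=2\beta J^{-1}r_x(f-w_x)_x+J\big(2C_1\lambda^2r-\tfrac32r^2\big)(f-w_x)+O(\lambda^5\varrho).$$
Dropping $f$ and replacing $J$ by 1 on the right costs $O(\lambda^{10})$ in $L^1$. Therefore $(\partial_t+\partial)\varrho=\partial\tilde j+O_{L^1}(\lambda^{10})$, where
$$\tilde j=(1-a)\varrho+w^2-2\beta r_xw_x+C_1\lambda^2(\beta r_x^2-2\beta rr_{xx}-r^3).$$
Since $r_{xx}^2=\frac12\partial^2(r_x^2)-r_xr_{xxx}$, we have $\tilde j=\frac{\beta^2}2\partial^2(r_x^2)+O(\lambda^5\varrho^{1/2})$.

Take $\rho_\sigma=\lambda^{-5}\varrho_\sigma$ and $j_\sigma=\lambda^{-5}\tilde j_\sigma$. Using $G\ge1/T$, we find
$$|K_\kappa*j_\sigma|\lesssim\kappa^2G+\lambda^{5/2}G^{1/2}\le\big(\kappa^2+(\lambda^5T)^{1/2}\big)G.$$
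Thus $G$ is admissible if we first fix $\kappa$ small and then take $\lambda^5T$ small.

Splitting $v=\Pi v+(1-\Pi)v$ gives
$$|\partial v|+\lambda^5\lesssim_\kappa(K_\kappa*|\partial v|^2)^{1/2}+\lambda^5\lesssim\lambda^{5/2}G^{1/2}.$$
Apply Proposition 3 with $g=C_\kappa\lambda^{5/2}G^{1/2}$ and $\gamma=C_\kappa(\lambda^5T)^{1/2}$. Since $g^2/G=C_\kappa^2\lambda^5$, the lemma follows. ∎

### 6.2. Truncated non-decaying data

Let $\alpha=\delta/5$, so that $k\alpha\ge30$. Set
$$
\lambda=\mu^{1-\alpha},\qquad\nu=\mu^{1-2\alpha},\qquad
T=\begin{cases}\nu^{-5}&\text{in case (a)},\\ \nu^{-11/3}&\text{in case (b)},\end{cases}\qquad R=\nu^2T. \tag{17}
$$
Then $R\gg1/\nu$ and $\lambda^5T\le\mu^{5\alpha}$. Assume
$$
\|r(0)\|_\infty\lesssim\mu^2,\qquad\|\partial r(0)\|_2\lesssim\mu^{5/2}. \tag{18}
$$
In case (a), assume also
$$
r(0)=r^{(1)}+r^{(2)},\qquad\|\partial r^{(1)}\|_1\lesssim\mu^2,\qquad\|r^{(2)}\|_2\lesssim\mu^{3/2}. \tag{19}
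$$

**Lemma 5.** Under (H) and these assumptions, for small $\mu$,
$$\sup_t\|Z_0\|_2^2\lesssim N(v(0))+\mu\lambda^{2k+3}.$$

*Proof.* *Step 1: a travelling profile.* Put
$$\psi_\sigma(t,x)=\big(\phi(RD)r_\sigma(0)\big)(x-\sigma t),\qquad z_\sigma=r_\sigma-\psi_\sigma.$$
Then $|\psi|+|z|\lesssim\nu^2$ and $|\partial\psi|\lesssim\mu^2/R$. Define $h$ and $\mathfrak m$ as follows.

* In case (a), $h=\mu^{-2}K_{1/R}*|\partial r^{(1)}|$ and $\mathfrak m=\mu^3$.
* In case (b), $h=0$ and $\mathfrak m=R^2\mu^5$.

Let $\theta=(1+Th)^{-1}$. In both cases,
$$\int h\lesssim1,\qquad h\lesssim1/R,\qquad|\theta'|\le\theta/R,\qquad\theta(x+y)\le2\langle y/R\rangle^2\theta(x).$$
We claim that
$$
\int\theta\,\big(|z(0)|^2+R^2|\partial\psi(0)|^2\big)\lesssim\mathfrak m,\qquad\nu^2\mathfrak mT\le(\mu/\nu)^3. \tag{20}
$$
The second inequality is immediate from (17). In case (b), the first follows from (18).

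In case (a), $r^{(2)}$ contributes $O(\mu^3)$ to the integral. The contribution of $r^{(1)}$ to $|z(0)|+R|\partial\psi(0)|$ is $O(R\mu^2h)$, because $\phi(\xi)$ and $(1-\phi(\xi))/\xi$ have bounded, rapidly decaying kernels. Since $\theta h\le1/T$, its contribution to the integral is $\lesssim R^2\mu^4/T=\mu^4/\nu\le\mu^3$. This proves (20).

*Step 2: derivatives.* Let $\Gamma(x)=\nu\langle\nu x\rangle^{-4}$ and
$$\zeta=\sum_{j=1}^5\nu^{-j}(1+\mathcal K)\big|\partial^j(1-\phi(D/\nu))r\big|,$$
with $\mathcal K$ as in (16). Since $\|\partial^kr\|_2\lesssim\lambda^{k+3/2}$, we have
$$\|\zeta\|_{L^2\cap L^\infty}\lesssim(\lambda/\nu)^k\le\mu^{30}.$$
Since $\phi(D/\nu)\psi=\psi$, for $1\le j\le5$ we have
$$
|\partial^jz_\sigma|\lesssim\nu^j(\Gamma*|z_\sigma|+\zeta),\qquad|\partial^j\psi_\sigma|\lesssim\nu^{j-1}\Gamma*|\partial\psi_\sigma|. \tag{21}
$$
Put
$$z_\sigma^*=|z_\sigma|+\Gamma*|z_\sigma|+\zeta,\qquad y_\sigma=z_\sigma^*+R\,\Gamma*|\partial\psi_\sigma|.$$
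Use the same frequency splitting in (16), together with $\mathcal K\Gamma\lesssim\Gamma$. This gives $|f_\sigma|\lesssim(y_++y_-)/T$.

Write $h_\sigma=h(x-\sigma t)$ and $\theta_\sigma=\theta(x-\sigma t)$. By Cauchy–Schwarz and $R\ge1/\nu$, every function $F$ satisfies
$$
\theta_\sigma(\Gamma*|F|)^2\lesssim K_\nu*(\theta_\sigma F^2). \tag{22}
$$

*Step 3: a weighted conservation law.* By (15),
$$z_t+az_x+\beta z_{xxx}+\tfrac32(\psi+z)z_x=f+\big(1-a-\tfrac32r\big)\psi_x-\beta\psi_{xxx}.$$
The right side is $O((y_++y_-)/T)$. Multiply by $2Jz$ and set $\varrho=Jz^2$. We get $(\partial_t+\partial)\varrho=\partial\tilde j+\tilde e$, with
$$\tilde j=(1-a)\varrho+\beta z_x^2-2\beta zz_{xx}-z^3-\tfrac32\psi z^2.$$
Using (15), (21) and $|J-1|\lesssim\nu^2$, we have
$$
|\tilde j_\sigma|\lesssim\nu^2(z^*_\sigma)^2,\qquad|\tilde e_\sigma|\lesssim T^{-1}|z_\sigma|(y_++y_-). \tag{23}
$$
Let
$$\Theta_\sigma=\theta_\sigma\exp\Big(-\sigma\int_0^{x+\sigma t}h\Big).$$
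Then $\Theta_\sigma\simeq\theta_\sigma$ and $|\partial\Theta_\sigma|\lesssim\theta_\sigma/R$. Moreover,
$$
(\partial_t+\sigma\partial)(\Theta_\sigma\varrho_\sigma)=\partial(\Theta_\sigma\tilde j_\sigma)-2h_{-\sigma}\Theta_\sigma\varrho_\sigma+\big(\Theta_\sigma\tilde e_\sigma-\tilde j_\sigma\partial\Theta_\sigma\big). \tag{24}
$$
Put $\mathcal Y=\sum_\sigma\int\Theta_\sigma\varrho_\sigma$ and $\mathcal W=\sum_\sigma\int h_{-\sigma}\Theta_\sigma\varrho_\sigma$. By (20) and (22), $\int\theta_\sigma y_\sigma^2\lesssim\mathcal Y+\mathfrak m$.

For the cross term in (23), use $\theta_\sigma\le1$ and $1/(T\theta_{-\sigma})=1/T+h_{-\sigma}$. For any $s>0$,
$$\frac{\theta_\sigma|z_\sigma|y_{-\sigma}}T\le s\Big(\frac1T+h_{-\sigma}\Big)\theta_\sigma z_\sigma^2+\frac{\theta_{-\sigma}y_{-\sigma}^2}{sT}.$$
Fix $s$ small and recall that $\nu^2/R=1/T$. The $L^1$ norms of the last bracket in (24) then sum to at most $\mathcal W+C(\mathcal Y+\mathfrak m)/T$. Thus $\mathcal Y'+\mathcal W\lesssim(\mathcal Y+\mathfrak m)/T$, and
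$$
\sup_t\mathcal Y+\int_0^{T'}\mathcal W\lesssim\mathfrak m. \tag{25}
$$

*Step 4: the weight.* Take
$$\kappa=\nu,\qquad\rho_\sigma=\mathfrak m^{-1}\Theta_\sigma\varrho_\sigma+h_\sigma,\qquad j_\sigma=\mathfrak m^{-1}\Theta_\sigma\tilde j_\sigma.$$
The $L^1$ conditions for admissibility follow from (24) and (25). By (22), (23) and $\zeta^2/\mathfrak m\lesssim1/T$, we have $|K_\nu*j_\sigma|\lesssim\nu^2G$. So $G$ is admissible for small $\mu$. Also $G\lesssim1$.

The arithmetic–geometric mean inequality gives
$$\rho_\sigma+\frac1T\gtrsim\frac{\theta_\sigma z_\sigma^2}{\mathfrak m}+\frac1{T\theta_\sigma}\ge\frac{|z_\sigma|}{(\mathfrak mT)^{1/2}}.$$
Hence $\Gamma*|z_\sigma|\lesssim(\mathfrak mT)^{1/2}G$. By (20) and (21),
$$|\partial v|+\lambda^5\lesssim\Big(\nu(\mathfrak mT)^{1/2}+\mu^{30}T+\frac{\mu^2T}R+\lambda^5T\Big)G\lesssim\mu^{3\alpha}G.$$
Proposition 3 therefore applies with $\gamma=\mu^\alpha$ and $g=\gamma G$. Iterating (13) for $n=0,\dots,k-1$ gives
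$$\sup_t\|Z_0\|_2^2\lesssim N(v(0))+\gamma^{2k}\iint G|Z_k|^2\lesssim N(v(0))+\mu^{60}T\lambda^{2k+3}.$$
Since $T\le\mu^{-5}$, the lemma follows. ∎

## 7. Proof of the theorem

### Smooth decaying data

Assume (H) and $\|v(0)\|_2^2\lesssim\ell\lambda^3$. We have $N(v)\lesssim\sum_\sigma N(\Pi v_\sigma)+\|Z_0\|_2^2$. Combining (8), Lemma 1, (9) and Proposition 2 gives
$$
\frac{N(v(t))}{\lambda^{2k+3}}\lesssim\vartheta+\frac{\ell^{1/k}}\vartheta\Big(\frac{N(v(0))}{\lambda^{2k+3}}+\lambda^2+\lambda^5T\Big)+\frac{\|Z_0(t)\|_2^2}{\lambda^{2k+3}}. \tag{26}
$$
Fix $\vartheta$ so that the first term contributes at most $1/4$. If the other terms contribute at most $1/4$, then continuity and the continuation criterion show that the solution exists and satisfies (H) on all of $[0,T]$.

*Case (c).* Take any mollification of the rescaled data. Then $\|v(0)\|_2^2\le C_M\mu^3$ and $N(v(0))\le C_M\mu^{2k+3}$. Choose
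$$\ell=1,\qquad\lambda=C_0\mu,\qquad T=c_0\lambda^{-5},$$
with $C_0$ large, $c_0$ small, and then $\mu$ small. Lemma 4 and (26) close the bootstrap. In the original variables, (H) and (8) give a uniform $X^k$ bound up to time $c_0C_0^{-5}\varepsilon^{-2}$.

*Cases (a) and (b).* Fix $x_0\in\mathbb R$, and take any mollification of
$$
\phi(\mu^6(x-x_0))\,\mu^2U_0(\mu x). \tag{27}
$$
Before rescaling, this cutoff and mollification increase $\|U_0\|_{E^k}$, and in case (a) $\|U_0\|_{E^k}+[U_0]$, by at most a constant factor. Here we use that $U^{(1)}$ is bounded by $\|U_0\|_\infty+\|U^{(1)}_x\|_1$.

The operators $A^{-1}$ and $B^{-1}$ have the form $1+a(D)\partial^2$ with $a\in\mathcal M$, and $r$ is a polynomial in $v$. So (18), and in case (a) also (19), hold uniformly in $x_0$. Furthermore,
$$\|v(0)\|_2^2\lesssim\mu^{-2},\qquad N(v(0))\lesssim\mu^{2k-2}\le\mu^{55}\lambda^{2k+3}.$$
Use the parameters (17) and $\ell=\mu^{-5}$. Then $\ell^{1/k}\le\mu^{-\alpha/6}$, while the parenthesis in (26) is $O(\mu^{5\alpha})$. Lemma 5 closes the bootstrap for small $\mu$.

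In all three cases, the resulting solution $U'$ satisfies
$$
\|U'\|_\infty\lesssim\lambda^2,\qquad\|\partial U'\|_\infty\lesssim\lambda^3\qquad\text{on }[0,T]. \tag{28}
$$

### Removing the cutoff and the mollification

Let $U$ be the rescaled solution with the given data. Work on an initial subinterval of $[0,T]$ on which $\|U\|_{W^{1,\infty}}\le1$. Let $(\tilde\eta,\tilde u)=U-U'$ and $w=\operatorname{sech}(c(x-x_0))$, with $c=c(b,d)$ small. Put
$$\Delta=\int w\,(\tilde\eta^2+b\tilde\eta_x^2+\tilde u^2+d\tilde u_x^2).$$

We have $\Delta'\lesssim\Delta$. Indeed, if $b>0$, the operator $\partial(1-b\partial^2)^{-1}$ maps $L^2(w)$ to $H^1(w)$, which handles the first equation. If $b=0$, that equation transports $\tilde\eta$ with a Lipschitz velocity, and its source is $O(\Delta^{1/2})$ in $L^2(w)$ because $d>0$. The second equation is treated in the same way.

The same argument for $\partial^jU$, $1\le j\le3$, without the weight and with the usual tame product estimates, gives $\|\partial U(t)\|_{H^2}\lesssim e^{Ct}$.

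For a fine enough mollification, $\Delta(0)\le\exp(-c\mu^{-6}/2)$. Since $T\le\mu^{-5}$, interpolation between $L^2$ and $H^3$ gives
$$\|U-U'\|_{W^{1,\infty}(x_0-1,\,x_0+1)}\lesssim\exp(-c'\mu^{-6}+C\mu^{-5}).$$
The point $x_0$ is arbitrary, so $U$ also satisfies (28). This improves the assumption $\|U\|_{W^{1,\infty}}\le1$, and hence $U$ exists beyond time $T$.

In case (c), let the mollification parameter tend to zero. Then $\Delta\to0$, and the $X^k$ bound passes to $U$ by weak lower semicontinuity.

In case (a), the original time is $\mu T=\varepsilon^{-2+\delta}$. In case (b), it is $\varepsilon^{-4/3+11\delta/15}\ge\varepsilon^{-4/3+\delta}$. In both cases, (28) bounds the original $W^{1,\infty}$ norm by $C\mu^{-3\alpha}\le\varepsilon^{-\delta}$. ∎
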